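\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\HH{\mathbb H}\def\U{\mathbb U}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\Q{\mathbb Q}
\def\C{\mathscr C}\def\e{\mathrm e}\def\dd{\mathrm d}
\def\Ent{\mathrm{Ent}}\def\eps{\varepsilon}

\title{\bf A Necessary and Sufficient Condition for the Hypercontractivity of
Functional Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider functional stochastic partial differential equations with Lipschitz
drift and additive, possibly degenerate, noise. Under a controllability
assumption, the Markov semigroup is hypercontractive if and only if, at some
fixed time, the noise-free equation shrinks all large initial data by a fixed
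factor. In this case a Nelson type inequality holds exactly at the times larger
than the delay. We also identify the exponential rates of the hypercontractivity
exponent and of the entropy. As an application, the delay-dependent conditions
of Bao, Wang and Yuan are replaced by optimal ones that do not involve the
delay. These give hypercontractivity for merely measurable drifts, and the
optimal convergence rates for Lipschitz drifts. The main tool is a general
criterion that needs no contractive coupling.
\end{abstract}

\section{Introduction}

Let $P_t$ be a Markov semigroup with invariant probability measure $\mu$. Write
$\|\cdot\|_p$ for the norm of $L^p(\mu)$ and $\|\cdot\|_{p\to q}$ for the
corresponding operator norms. We call $P_t$ \emph{hyperbounded} if
$\|P_t\|_{p\to q}<\infty$ for some $t>0$ and $1<p<q<\infty$, and
\emph{hypercontractive} if $\|P_t\|_{2\to4}=1$ for large $t$. The latter property
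goes back to Nelson \cite{N}. With
$\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$, it yields constants $c,\alpha>0$
such that
\begin{equation}\label{EXX}
\Ent_\mu(P_tf)\le c\e^{-\alpha t}\Ent_\mu(f),\qquad
\|P_t-\mu\|_{2\to2}^2\le c\e^{-\alpha t},\qquad t\ge0,\ f\ge0 .
\end{equation}
Gross' approach \cite{Gross} through the Dirichlet form is not available for
equations with delay or with degenerate noise. Building on \cite{W97}, Wang
\cite{W17} derived hypercontractivity from three other properties: a Harnack
inequality, an almost surely contractive coupling, and Gaussian concentration of
$\mu$. Bao, Wang and Yuan \cite{BWY} verified them for functional stochastic
partial differential equations (FSPDEs); see \cite{BWY0} for finite dimensions.
In the non-degenerate case they require
\begin{equation}\label{old}
L<\sup_{s\in(0,\lambda_1]}s\e^{-sr_0},
\end{equation}
where $L$ is the Lipschitz constant of the drift, $\lambda_1$ is the decay rate
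of the linear part and $r_0$ is the delay. This forces $L<1/(\e r_0)$, however
large $\lambda_1$ is.

For finite-dimensional equations without delay, global contraction has since
been relaxed to dissipativity at long distance. See Monmarch\'e and Wang
\cite{MW}, Huang, Kopfer and Ren \cite{HKR}, and especially Huang, Kopfer,
Monmarch\'e and Ren \cite{HKMR}, who prove hypercontractivity for kinetic
equations whose Lipschitz drift is dissipative at long distance for a suitable
quadratic form. Li and Lu \cite{LL} treat equilibrium Langevin dynamics by
another method. For reversible diffusions, the log-Sobolev inequality has been
related to Lyapunov conditions on the generator \cite{CGW,Liu} and, at low
temperature, to the gradient flow \cite{CSr,CSt}. For equations with delay or
degenerate noise, the conditions on nonlinear drifts that we know of are only
sufficient. Our aim is to find the exact condition.

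We begin with a general criterion. Compared with \cite[Theorem 2.1]{W17}, it has
no coupling assumption, it uses a weaker Harnack inequality, and it is an
equivalence.

\begin{thm}\label{T1}
Let $P_t$ be a semigroup of Markov kernels on a measurable space $E$, and let
$V:E\to[0,\infty)$ be measurable. Assume
\begin{enumerate}
\item[{\rm(i)}] {\bf(Weak Harnack Inequality)} There are $t_0,c_0>0$ and $p_0>1$
such that for all bounded measurable $f\ge0$,
$$(P_{t_0}f(x))^{p_0}\le P_{t_0}f^{p_0}(y)\,\e^{c_0(1+V(x)+V(y))},\qquad x,y\in E.$$
\end{enumerate}
Then the following two statements are equivalent.
\begin{enumerate}
\item[{\rm(ii)}] {\bf(Lyapunov Condition)} There are $T,\eps>0$, $c\ge1$ and
$\theta\in(0,1)$ such that $P_T\e^{\eps V}\le c\,\e^{\theta\eps V}$.
\item[{\rm(iii)}] $P_t$ has an invariant probability measure $\mu$ with
$\mu(\e^{\eps V})<\infty$ for some $\eps>0$, and $P_t$ is hypercontractive.
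\end{enumerate}
If they hold, then $\mu$ is unique, $P_t$ is compact in $L^2(\mu)$ for large
$t$, and \eqref{EXX} holds.
\end{thm}

We first state the main results for an equation that contains both classes
studied in \cite{BWY}, and then specialize to these classes.

\subsection{General FSPDEs}

Let $\HH\ne\{0\}$ and $\U$ be separable Hilbert spaces, let $r_0\ge0$, and equip
$\C=C([-r_0,0];\HH)$ with the uniform norm $\|\cdot\|_\infty$. The segment of a
path $X$ at time $t$ is $X_t=X(t+\cdot)\in\C$. For a cylindrical Wiener process
$W$ on $\U$, consider
\begin{equation}\label{E}
\dd X(t)=\{AX(t)+\sigma\beta(X_t)\}\dd t+\sigma\,\dd W(t),\qquad X_0=\xi\in\C,
\end{equation}
where $A$ generates a $C_0$-semigroup on $\HH$, $\sigma$ is a densely defined
linear operator from $\U$ to $\HH$, and $\beta:\C\to\U$. We assume the following.
\begin{enumerate}
\item[{\bf(H1)}] For $t>0$, $\e^{tA}\sigma$ extends to a Hilbert--Schmidt
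operator $S(t)$ with $\int_0^1\|S(t)\|_{HS}^2\dd t<\infty$, and
$Z(t):=\int_0^tS(t-s)\dd W(s)$ has a continuous version.
\item[{\bf(H2)}] For each $\tau>0$ there is $C_\tau>0$ such that every $x\in\HH$
admits $u\in L^2([0,\tau];\U)$ with $\|u\|_{L^2}\le C_\tau|x|$ and
$\e^{\tau A}x+\int_0^\tau S(\tau-s)u(s)\dd s=0$.
\item[{\bf(H3)}] $\beta=\beta_0+\beta_1$, where $\beta_0$ is Lipschitz and
$\beta_1$ is bounded and measurable.
\end{enumerate}
Assumption {\bf(H1)} only says that the linear equation has continuous
solutions, and {\bf(H2)} is its null controllability. The standing assumptions
of \cite{BWY} imply {\bf(H1)}--{\bf(H3)} for both classes; see Lemma \ref{L41}.
Solutions are understood in the mild sense:
\begin{equation}\label{mild}
X(t)=\e^{tA}\xi(0)+\int_0^tS(t-s)\beta(X_s)\dd s+Z(t),\qquad t\ge0.
\end{equation}
Whenever $\beta$ is measurable with at most linear growth, there is a weak
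solution $X^\xi$, unique in law (see Section 3). Let $\mu_t^\xi$ be the law of
$X_t^\xi$, and let $P_tf(\xi)=\mu_t^\xi(f)$.

Let $\Phi_t\xi=x_t$ be the segment of the mild solution of the \emph{noise-free
equation} $x'(t)=Ax(t)+\sigma\beta_0(x_t)$, $x_0=\xi$, and put
$$a(t)=\limsup_{\|\xi\|_\infty\to\infty}\frac{\|\Phi_t\xi\|_\infty}{\|\xi\|_\infty}.$$
We write $H(\nu|\mu)$ for the relative entropy, and
$$|\nabla g|(\xi)=\limsup_{\eta\to\xi}\frac{(g(\xi)-g(\eta))^+}{\|\xi-\eta\|_\infty}.$$
This is the norm of the Fr\'echet derivative of $g$ whenever the latter exists.

\begin{thm}\label{T2}
Assume {\bf(H1)}--{\bf(H3)}. Then $P_t$ has at most one invariant probability
measure $\mu$. The following statements are equivalent, where the existence of
$\mu$ is part of every statement other than $(1)$.
\begin{enumerate}
\item[$(1)$] $a(T)<1$ for some $T>0$.
\item[$(2)$] $P_t$ is hyperbounded.
\item[$(3)$] $P_t$ is hypercontractive.
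\item[$(4)$] There are $c,\alpha>0$ such that
$H(\nu P_t|\mu)\le c\e^{-\alpha t}H(\nu|\mu)$ for all $t\ge0$ and all
probability measures $\nu$.
\end{enumerate}
They imply $\mu(\e^{\eps\|\cdot\|_\infty^2})<\infty$ for some $\eps>0$, the
$L^2$-compactness of $P_t$ for large $t$, and \eqref{EXX}. If $\beta$ is
Lipschitz, they are also equivalent to each of the following.
\begin{enumerate}
\item[$(5)$] There is $C_*>0$ such that
$\Ent_\mu(\e^g)\le\frac{C_*}2\mu(|\nabla g|^2\e^g)$ for all bounded Lipschitz
functions $g$ on $\C$.
\item[$(6)$] For every $t>r_0$ there is $\Lambda(t)>1$ such that
\begin{equation}\label{Nel}
\|P_t\|_{p\to1+\Lambda(t)(p-1)}=1,\qquad p>1.
\end{equation}
\end{enumerate}
In that case $P_t$ is $L^2$-compact for every $t>r_0$. For $t\le r_0$ it is not
compact, and $\|P_t\|_{p\to q}=\infty$ for all $q>p\ge1$.
\end{thm}

Condition (1) is deterministic, and it does not require two solutions to approach
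each other. The log-Sobolev inequality (5) uses the full gradient on $\C$, so it
does not conflict with the failure of the log-Sobolev inequality for the
Dirichlet form, noted in \cite{BWY0,BWY}.

The noise-free equation also governs the rates. Let
$$\kappa=-\lim_{t\to\infty}\frac{\log a(t)}t,\qquad
\gamma=-\lim_{t\to\infty}\frac{\log\|P_t-\mu\|_{2\to2}}t.$$
Both limits exist by submultiplicativity, and we allow the value $+\infty$. Put
\begin{gather*}
q_b(t)=\sup\{q:\|P_t\|_{2\to q}<\infty\},\qquad
q_c(t)=\sup\{q:\|P_t\|_{2\to q}=1\},\\
\chi(t)=\sup_{0<H(\nu|\mu)<\infty}\frac{H(\nu P_t|\mu)}{H(\nu|\mu)} .
\end{gather*}

\begin{thm}\label{T3}
Assume {\bf(H1)}--{\bf(H3)} and $a(T)<1$ for some $T>0$. Then $\kappa,\gamma>0$ and
$$\lim_{t\to\infty}\frac{\log q_b(t)}t=2\kappa,\qquad
\lim_{t\to\infty}\frac{\log q_c(t)}t=-\lim_{t\to\infty}\frac{\log\chi(t)}t
=2\min\{\kappa,\gamma\}.$$
\end{thm}

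In this generality $\gamma>0$ comes from a compactness argument, and we have no
explicit lower bound on it. Explicit rates are given in the next two subsections.

\subsection{Non-Degenerate FSPDEs}

Let $\U=\HH$ and consider
\begin{equation}\label{E1}
\dd X(t)=\{AX(t)+b(X_t)\}\dd t+\sigma\,\dd W(t)
\end{equation}
under the following assumptions.
\begin{enumerate}
\item[{\bf(A1)}] {\bf(H1)} holds, $\|\e^{tA}\|\le\e^{-\lambda_1t}$ for some
$\lambda_1>0$ and all $t\ge0$, and $\sigma$ has a bounded right inverse
$\sigma^{-1}$.
\item[{\bf(A2)}] $b:\C\to\HH$ is measurable, and
$|b(\xi)|\le c_b+L\|\xi\|_\infty$ for some constants $c_b,L>0$.
\end{enumerate}
These are weaker than the assumptions of \cite[Theorem 1.2]{BWY}. Let $\lambda$ be
the unique real root of
\begin{equation}\label{root1}
\lambda+L\e^{\lambda r_0}=\lambda_1 .
\end{equation}
Then $\lambda>0$ if and only if $L<\lambda_1$.

\begin{thm}\label{T4}
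Assume {\bf(A1)} and {\bf(A2)}.
\begin{enumerate}
\item[$(1)$] If $L<\lambda_1$, then $P_t$ has a unique invariant probability
measure $\mu$, and $\mu(\e^{\eps\|\cdot\|_\infty^2})<\infty$ for some $\eps>0$.
Moreover, $P_t$ is hypercontractive, it is $L^2$-compact for large $t$, and
\eqref{EXX} holds.
\item[$(2)$] If in addition $b$ is $L$-Lipschitz, then \eqref{EXX} and Theorem
$\ref{T2}(4)$ hold with $\alpha=2\lambda$. For each $t_0>r_0$ there is $c>0$ such
that, for all $t\ge t_0$, \eqref{Nel} holds with
$\Lambda(t)=1+c^{-1}\e^{2\lambda t}$ and
$$\|\mu_t^\xi-\mu_t^\eta\|_{\rm var}\le c\e^{-\lambda t}\|\xi-\eta\|_\infty,
\qquad\xi,\eta\in\C.$$
\item[$(3)$] Suppose that $-\lambda_1$ is an eigenvalue of $A$ and
$b(\xi)=L\xi(-r_0)$. If $\lambda\le0$, then $P_t$ is not hyperbounded for any
invariant probability measure. If $\lambda>0$, then none of the estimates in
$(2)$ holds with a larger $\lambda$.
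\end{enumerate}
\end{thm}

Thus \eqref{old} is replaced by the optimal condition $L<\lambda_1$. When $r_0>0$,
the rate also improves where \eqref{old} holds. Indeed, the rate in \cite{BWY}
has the form $\tilde\lambda=s-L\e^{sr_0}$ with $s\le\lambda_1$, so that
$\tilde\lambda+L\e^{\tilde\lambda r_0}<\lambda_1$ and $\tilde\lambda<\lambda$.
For a particular drift, Theorem \ref{T2} may allow $L>\lambda_1$.

\paragraph{Example 1.1.} Let $A$ be the Dirichlet Laplacian on $L^2(0,\pi)$, so
that $\lambda_1=1$. Let $\sigma=I$ and $b(\xi)=-L\xi(-r_0)+b_1(\xi)$, with $L>0$
and $b_1$ bounded and measurable. Then $P_t$ is hypercontractive if and only if
$$L\le1,\qquad\text{or}\qquad L>1\ \text{ and }\ r_0<\frac{\arccos(-1/L)}{\sqrt{L^2-1}}.$$

\begin{proof}
Here $\Phi_t$ is linear, so Theorem \ref{T2}(1) means that it is exponentially
stable. The Fourier modes solve $x_i'(t)=-i^2x_i(t)-Lx_i(t-r_0)$. On the closed
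span of the modes with $i^2>L$, stability follows from Lemma \ref{L42} below. By
Hayes' theorem \cite{Hayes}, each of the finitely many other modes is
exponentially stable if and only if $L=i^2$ or
$r_0<\arccos(-i^2/L)/\sqrt{L^2-i^4}$. This bound is smallest for $i=1$.
\end{proof}

\subsection{Degenerate FSPDEs}

Let $\HH=\HH_1\times\HH_2$ and $\U=\HH_2$, and consider
\begin{equation}\label{E2}
\begin{cases}\dd X(t)=\{A_1X(t)+BY(t)\}\dd t,\\
\dd Y(t)=\{A_2Y(t)+b(X_t,Y_t)\}\dd t+\sigma\,\dd W(t),\end{cases}
\end{equation}
where $A_i$ generates a $C_0$-semigroup on $\HH_i$, and $B:\HH_2\to\HH_1$ is
bounded and non-zero. We assume the following.
\begin{enumerate}
\item[{\bf(B1)}] $(A_2,\sigma)$ satisfies {\bf(A1)} on $\HH_2$, and
$\|\e^{tA_1}\|\le\e^{(\delta-\lambda_1)t}$ for some $\delta\ge0$ and all $t\ge0$.
\item[{\bf(B2)}] $b:\C\to\HH_2$ is measurable, and
$|b(\xi,\eta)|\le c_b+K_1\|\xi\|_\infty+K_2\|\eta\|_\infty$ for some constants
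$c_b,K_1,K_2>0$.
\item[{\bf(B3)}] There is a bounded operator $A_0$ on $\HH_1$ such that for all
$t>0$, $B\e^{tA_2}=\e^{tA_1}\e^{tA_0}B$ and
$\Sigma_t:=\int_0^t\e^{sA_0}BB^*\e^{sA_0^*}\dd s$ is invertible.
\end{enumerate}
The last condition is (B4) of \cite{BWY}. For $s<\lambda_1-\delta$ put
$\rho(s)=\|B\|/(\lambda_1-\delta-s)$. By monotonicity, the equation
\begin{equation}\label{root2}
\lambda+\big(K_2+K_1\rho(\lambda)\big)\e^{\lambda r_0}=\lambda_1
\end{equation}
has a unique root $\lambda<\lambda_1-\delta$. It is positive if and only if
$\delta<\lambda_1$ and $K_2+K_1\rho(0)<\lambda_1$, that is, if and only if
\begin{equation}\label{new}
\lambda':=\tfrac12\Big(\delta+K_2+\sqrt{(K_2-\delta)^2+4K_1\|B\|}\Big)<\lambda_1 .
\end{equation}

\begin{thm}\label{T5}
Assume {\bf(B1)}--{\bf(B3)}, and define $\lambda$ by \eqref{root2}. Under
\eqref{new}, the conclusions of Theorem $\ref{T4}(1)$ hold. If in addition
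$$|b(\xi,\eta)-b(\bar\xi,\bar\eta)|\le K_1\|\xi-\bar\xi\|_\infty+K_2\|\eta-\bar\eta\|_\infty,$$
then so do those of Theorem $\ref{T4}(2)$. The conclusions of Theorem
$\ref{T4}(3)$ hold when $\HH_1=\HH_2$, $B=\|B\|I$, $A_1=A_2+\delta$, $-\lambda_1$
is an eigenvalue of $A_2$, and $b(\xi,\eta)=K_1\xi(-r_0)+K_2\eta(-r_0)$.
\end{thm}

Condition \eqref{new} is the one found in \cite{W17} for Lipschitz equations
without delay, whereas \cite[Theorem 1.3]{BWY} requires
$\lambda'<\sup_{s\in(0,\lambda_1]}s\e^{-sr_0}$.

\medskip
Section 2 proves the general criterion. Section 3 proves Theorems \ref{T2} and
\ref{T3}, and Section 4 proves Theorems \ref{T4} and \ref{T5}. The constants
$c,C$ may change from line to line.

\section{Proof of Theorem \ref{T1}}

We use the variational formulas
\begin{equation}\label{DV}
H(\nu|\mu)=\sup_g\{\nu(g)-\log\mu(\e^g)\},\qquad
\log\mu(\e^g)=\sup_\nu\{\nu(g)-H(\nu|\mu)\},
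\end{equation}
where $g$ is bounded and measurable and $\nu$ is a probability measure. In the
first two lemmas, $P$ is a Markov operator preserving a probability measure $\mu$.

\begin{lem}[{\cite[Proposition 2.3]{W17}}]\label{L21}
If $\|P\|_{p\to q}\le1$ for some $1<p<q<\infty$, then for all $f\ge0$ and all
probability measures $\nu\ll\mu$,
$$\Ent_\mu(Pf)\le\frac{q(p-1)}{p(q-1)}\Ent_\mu(f),\qquad
H(\nu P|\mu)\le\frac pqH(\nu|\mu).$$
\end{lem}

The second inequality is the first one for the adjoint $P^*$ and the conjugate
exponents. Note also that if either inequality holds with some constant $\theta$,
then $\|P-\mu\|_{2\to2}^2\le\theta$. This follows by testing with densities
$1+sf$, where $f$ is bounded and $\mu(f)=0$, and letting $s\to0$.

That hyperboundedness and a spectral gap give hypercontractivity is an idea of
Glimm \cite{Glimm}. The following version is precise enough for Theorem \ref{T3}.

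\begin{lem}\label{L22}
Let $N\ge1$ be an integer. If $\|P-\mu\|_{2\to2j}\le\frac1{2\e}\sqrt{j/N}$ for
$j=1,\dots,N$, then $\|P\|_{2\to2N}=1$.
\end{lem}

\begin{proof}
For $f\in L^2(\mu)$ put $m=\mu(f)$, $v=\|f-m\|_2$ and $h=Pf-m$. Since $\mu(h)=0$,
Jensen's inequality gives
$$\mu\big((Pf)^{2N}\big)\le\iint\big(m+h(x)-h(y)\big)^{2N}\mu(\dd x)\mu(\dd y)
\le m^{2N}+\sum_{j=1}^N\binom{2N}{2j}m^{2N-2j}(2\|h\|_{2j})^{2j},$$
because the odd moments of $h(x)-h(y)$ vanish. Moreover,
$$\binom{2N}{2j}(2\|h\|_{2j})^{2j}\le\Big(\frac{\e N}j\Big)^{2j}
\Big(\frac j{\e^2N}\Big)^jv^{2j}=\Big(\frac Nj\Big)^jv^{2j}\le\binom Njv^{2j}.$$
Hence $\mu((Pf)^{2N})\le(m^2+v^2)^N=\|f\|_2^{2N}$.
\end{proof}

The next lemma adapts known consequences of Harnack inequalities \cite{W97,W17} to
(i). The compactness argument is in the spirit of \cite{Wu}.

\begin{lem}\label{L23}
Assume {\rm(i)}. For each $T>0$, $P_T$ has at most one invariant probability
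measure. If $\mu$ is an invariant probability measure of the semigroup, then the
following hold.
\begin{enumerate}
\item[$(1)$] $P_t(x,\cdot)$ is equivalent to $\mu$ for $t\ge t_0$ and $x\in E$.
There is $c_1>0$ such that
\begin{gather}
|P_{t_0}f(x)|\le\e^{c_1(1+V(x))/p}\|f\|_p,\qquad p\ge p_0,\ f\in L^p(\mu),\label{pt}\\
H(P_{t_0}(x,\cdot)|\mu)\le c_1(1+V(x)).\label{Hpt}
\end{gather}
\item[$(2)$] If $P_t$ is hyperbounded, then for each $q<\infty$ we have
$\|P_t\|_{2\to q}<\infty$ for large $t$. Moreover, $P_t$ is $L^2$-compact for
large $t$, it is hypercontractive, and \eqref{EXX} holds.
\end{enumerate}
\end{lem}

\begin{proof}
By Jensen's inequality, (i) also holds with any $t\ge t_0$ in place of $t_0$. So
for such $t$ the measures $P_t(x,\cdot)$, $x\in E$, are mutually equivalent, and
they are equivalent to every non-zero finite $P_t$-invariant measure. If
$\mu_1\ne\mu_2$ were $P_T$-invariant probability measures, then
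$(\mu_1-\mu_2)^\pm$ would be non-zero, mutually singular and $P_{nT}$-invariant
for all $n$. This is impossible when $nT\ge t_0$.

(1) The equivalence has just been shown. Choose $R$ with $\mu(V\le R)\ge\frac12$.
Integrating (i) over $y\in\{V\le R\}$ gives
$(P_{t_0}f(x))^{p_0}\le\e^{c_1(1+V(x))}\mu(f^{p_0})$ for $f\ge0$. Apply this to
$|f|^{p/p_0}$ and use Jensen's inequality to get \eqref{pt}. For bounded $g$,
$$P_{t_0}g\le p_0\log P_{t_0}\e^{g/p_0}\le c_1(1+V)+\log\mu(\e^g),$$
so \eqref{DV} gives \eqref{Hpt}.

(2) Let $\|P_s\|_{p\to q}<\infty$ with $1<p<q<\infty$. Let $\psi$ be the piecewise
linear function through $(0,0)$, $(1/p,1/q)$ and $(1,1)$. By the Riesz--Thorin
theorem, $P_s$ is bounded from $L^{1/u}$ to $L^{1/\psi(u)}$. Since $\psi(u)<u$ on
$(0,1)$, the iterates $\psi^n(1/2)$ tend to $0$. This proves the first claim.

Take $t=t_0+s_1$ with $\|P_{s_1}\|_{2\to p_0\vee4}<\infty$. By \eqref{pt},
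$f\mapsto P_tf(x)$ is a bounded functional on $L^2(\mu)$ for each $x$. So if
$f_n\to0$ weakly in $L^2(\mu)$, then $P_tf_n\to0$ pointwise. As $(P_tf_n)$ is
bounded in $L^4(\mu)$, it tends to $0$ in $L^2(\mu)$. Thus $P_t$ is compact.

Suppose that $\|P_t-\mu\|_{2\to2}=1$. By compactness this norm is attained at some
$f$ with $\|f\|_2=1$. Then $\mu(f)=0$ and $\mu(P_tf^2-(P_tf)^2)=0$. Hence $f$ is
$P_t(x,\cdot)$-a.s.\ constant for some $x$, and so $\mu$-a.s.\ constant, which is
a contradiction. Therefore $\|P_s-\mu\|_{2\to2}$ decays exponentially in $s$, and
so does $\|P_{t+s}-\mu\|_{2\to4}\le\|P_t\|_{2\to4}\|P_s-\mu\|_{2\to2}$. Lemma
\ref{L22} with $N=2$ gives the hypercontractivity. Finally, \eqref{EXX} follows
from Lemma \ref{L21} and the semigroup property.
\end{proof}

The next lemma replaces the contractive coupling. For large $p$, \eqref{pt} bounds
$P_{t_0}f$ by a function to which (ii) applies, and each application of (ii)
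improves its integrability by the factor $1/\theta$.

\begin{lem}\label{L24}
Assume {\rm(i)} and {\rm(ii)}, and write $\theta=\e^{-2kT}$. Then $P_t$ has an
invariant probability measure $\mu$ with $\mu(\e^{\eps V})<\infty$, and there are
$t_1,C>0$ such that
\begin{equation}\label{hb}
\|P_t\|_{2\to q}\le C\qquad\text{whenever }\ 2\le q\le\e^{2k(t-t_1)} .
\end{equation}
\end{lem}

\begin{proof}
By Jensen's inequality, $P_T\e^{s\eps V}\le c^s\e^{s\theta\eps V}$ for
$s\in(0,1]$. With $c_2=c^{1/(1-\theta)}$, iteration gives
\begin{equation}\label{it}
P_{nT}\e^{\eps V}\le c_2\e^{\theta^n\eps V},\qquad n\ge0.
\end{equation}
Fix $o\in E$, and put $\pi=P_{t_0}(o,\cdot)$ and
$\nu_n=\frac1n\sum_{j=1}^nP_{jT+t_0}(o,\cdot)$. By \eqref{it} and (i), for all
measurable sets $D$ and all $R>0$,
$$\nu_n(D)\le c_2\e^{\eps V(o)-\eps R}+\big(\e^{c_0(1+R+V(o))}\pi(D)\big)^{1/p_0}.$$
So the $\nu_n$ have uniformly integrable densities with respect to $\pi$. By the
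Dunford--Pettis theorem, a subsequence converges on all bounded measurable
functions to a probability measure $\mu$, and $\mu P_T=\mu$. Each $\mu P_s$ is
also $P_T$-invariant, so $\mu P_s=\mu$ by Lemma \ref{L23}. By invariance, Jensen's
inequality and \eqref{it},
$\mu(N\wedge\e^{\eps V})\le\mu(N\wedge c_2\e^{\theta^n\eps V})$. Letting
$n\to\infty$ and then $N\to\infty$ gives $\mu(\e^{\eps V})\le c_2$.

Let $p=p_0\vee(c_1/\eps)$. By \eqref{pt} and \eqref{it},
$|P_{nT+t_0}f|\le c_2\e^\eps\|f\|_p\,\e^{\theta^n\eps V}$. Hence
$$\|P_{nT+t_0}\|_{p\to\theta^{-n}}\le c_2^2\e^\eps,\qquad n\ge0.$$
In particular $P_t$ is hyperbounded, and Lemma \ref{L23} gives $s_1$ with
$\|P_{s_1}\|_{2\to p}<\infty$. Taking $n=\lceil(\log q)/(2kT)\rceil$, we obtain
\eqref{hb} with $t_1=s_1+t_0+T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{L23} and \ref{L24}, (ii) implies (iii) and the final assertions.
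Conversely, assume (iii) and choose $\eps>0$ with $\mu(\e^{2\eps V})<\infty$.
Applying \eqref{pt} to $P_t\e^{\eps V}$ gives
\begin{equation}\label{conv}
P_{t_0+t}\e^{\eps V}\le\|P_t\|_{2\to q}\,\|\e^{\eps V}\|_2\,\e^{c_1(1+V)/q},
\qquad q\ge p_0.
\end{equation}
Take $q>p_0\vee(c_1/\eps)$, and then $t$ with $\|P_t\|_{2\to q}<\infty$. This
gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Throughout this section {\bf(H1)} and {\bf(H2)} hold, and
$V=\|\cdot\|_\infty^2$. Let $G_T=\sup_{t\le T}|Z(t)|$, where $Z$ is built from the
Wiener process driving the solution at hand. Since $Z$ is a centered Gaussian
variable in the separable Banach space
$E_T=\{z\in C([0,T];\HH):z(0)=0\}$, Fernique's theorem gives
\begin{equation}\label{Fer}
\E\e^{\eps G_T^2}<\infty\qquad\text{for some }\eps=\eps(T)>0.
\end{equation}
The three pathwise bounds below follow from \eqref{mild} by the Cauchy--Schwarz
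and Gronwall inequalities, since $\int_0^T\|S(t)\|^2\dd t<\infty$. The constants
$M_T$ are deterministic and independent of the initial data.

If $\beta$ is measurable with at most linear growth, every solution satisfies
\begin{equation}\label{gr}
\sup_{t\le T}\|X_t^\xi\|_\infty\le M_T(1+\|\xi\|_\infty+G_T).
\end{equation}
So does the solution $O^\xi$ for $\beta=0$. By \eqref{Fer}, both
$\beta(X_t^\xi)$ and $\beta(O_t^\xi)$ satisfy Novikov's condition on all
sufficiently short subintervals of $[0,T]$. In the usual way, Girsanov's theorem
\cite[Chapter 10]{DZ} then gives weak existence, uniqueness in law and the Markov
property, with
\begin{equation}\label{Gir}
P_tf(\xi)=\E[R_tf(O_t^\xi)],\quad
R_t=\exp\Big[\int_0^t\langle\beta(O_s^\xi),\dd W(s)\rangle
-\frac12\int_0^t|\beta(O_s^\xi)|^2\dd s\Big].
\end{equation}
Under {\bf(H3)} we have
\begin{equation}\label{close}
\|X_T^\xi-\Phi_T\xi\|_\infty\le M_T(1+G_T).
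\end{equation}
If $\beta$ is Lipschitz, \eqref{mild} is solved path by path. Then
$X_T^\xi=\Gamma_T(\xi,Z)$ for a map $\Gamma_T:\C\times E_T\to\C$ with
\begin{equation}\label{lip}
\|\Gamma_T(\xi,z)-\Gamma_T(\eta,z')\|_\infty\le M_T(\|\xi-\eta\|_\infty+\|z-z'\|_{E_T}).
\end{equation}
Likewise $\Phi_t$ is Lipschitz, locally uniformly in $t$. So $a$ is locally
bounded, and for each $a'>a(t)$ there is $C$ such that
\begin{equation}\label{aff}
\|\Phi_t\xi\|_\infty\le a'\|\xi\|_\infty+C,\qquad\xi\in\C.
\end{equation}
Hence $a(t+s)\le a(t)a(s)$. It follows that $\kappa$ exists, and that $\kappa>0$
if and only if $a(T)<1$ for some $T>0$.

We first prove Harnack inequalities. The next lemma uses the coupling by change of
measure of \cite{ES,W17,BWY}. For the role of null controllability in the linear
case, see \cite{RW}.

\begin{lem}\label{L31}
If $\beta$ is Lipschitz, then for each $t>r_0$ there is $h_t>0$ such that for all
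$p>1$, $\xi,\eta\in\C$ and bounded measurable $f\ge0$,
\begin{equation}\label{Har}
(P_tf(\xi))^p\le P_tf^p(\eta)\exp\Big[\frac{p\,h_t}{2(p-1)}\|\xi-\eta\|_\infty^2\Big].
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be given by {\bf(H2)} for $\tau=t-r_0$ and $x=\xi(0)-\eta(0)$, and extend
it by $0$ after $\tau$. Put $d=\xi-\eta$ on $[-r_0,0]$ and
$$d(s)=\e^{sA}x+\int_0^sS(s-r)u(r)\dd r,\qquad s\ge0.$$
Then $d$ is continuous, $d(s)=0$ for $s\ge\tau$, and
$\sup|d|\le C\|\xi-\eta\|_\infty$. Let $Y=X^\eta+d$ and
$\phi(s)=u(s)+\beta(X_s^\eta)-\beta(Y_s)$. We have $Y_0=\xi$, $Y_t=X_t^\eta$, and
$\int_0^t|\phi|^2\dd s\le h_t\|\xi-\eta\|_\infty^2$ for a constant $h_t>0$.
Moreover, $Y$ solves \eqref{mild} with $W+\int_0^\cdot\phi\,\dd s$ in place of
$W$. With
$R=\exp[-\int_0^t\langle\phi,\dd W\rangle-\frac12\int_0^t|\phi|^2\dd s]$,
Girsanov's theorem gives $P_tf(\xi)=\E[Rf(X_t^\eta)]$. For $p'=p/(p-1)$ we have
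$\E R^{p'}\le\exp[\frac12p'(p'-1)h_t\|\xi-\eta\|_\infty^2]$, and \eqref{Har}
follows from H\"older's inequality.
\end{proof}

\begin{lem}\label{L32}
Let $\beta$ be measurable with at most linear growth. Then {\rm(i)} holds for
every $t_0>r_0$. If moreover, for some $T,C>0$ and $a'\in[0,1)$,
\begin{equation}\label{diss}
\|X_T^\xi\|_\infty\le a'\|\xi\|_\infty+C(1+G_T),\qquad\xi\in\C,
\end{equation}
then {\rm(ii)} holds with this $T$ and any $\theta\in(a'^2,1)$.
\end{lem}

\begin{proof}
Write $R_{t_0}=R=\e^{N-J/2}$ in \eqref{Gir}, where $N$ is the stochastic integral
and $J$ is its quadratic variation. Under $\Q=R\,\PP$ the process $O^\xi$ solves
\eqref{mild}, and $\tilde N=N-J$ is a stochastic integral with quadratic variation
$J$. For $s>0$ we have $R^{-s}=\e^{-sN+sJ/2}$ and $R^s=\e^{s\tilde N+sJ/2}$. By
the Cauchy--Schwarz inequality and the supermartingale property of stochastic
exponentials,
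$$(\E R^{-s})^2\le\E\e^{(2s^2+s)J},\qquad(\E_\Q R^s)^2\le\E_\Q\e^{(2s^2+s)J}.$$
By \eqref{Fer} and \eqref{gr}, there is $s>0$, independent of $\xi$, for which
both right-hand sides are at most $\e^{C(1+V(\xi))}$. Note that
$\E R^{1+s}=\E_\Q R^s$ and $\E_\Q R^{-1-s}=\E R^{-s}$. Let $P_t^0$ be the
semigroup for $\beta=0$, and let $r=1+1/s$. H\"older's inequality gives
$$(P_{t_0}f)^r\le\e^{C(1+V)}P^0_{t_0}f^r,\qquad
(P^0_{t_0}f)^r\le\e^{C(1+V)}P_{t_0}f^r,\qquad f\ge0.$$
Apply the first bound at $\xi$, then \eqref{Har} for $P_{t_0}^0$ with $p=2$, and
then the second bound at $\eta$. This proves (i) with $p_0=2r^2$.

Finally, \eqref{diss} implies $V(X_T^\xi)\le\theta V(\xi)+C'(1+G_T^2)$. So (ii)
follows from \eqref{Fer}.
\end{proof}

The next lemma gives the necessity of condition (1). Its first part is a
discrete-time analogue of Herbst's argument.

\begin{lem}\label{L33}
Assume {\bf(H3)} and fix $t_0>r_0$. Let $\mu$ be an invariant probability measure
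such that $\chi(T)<1$ for some $T>0$. Then $\mu(\e^{\eps V})<\infty$ for some
$\eps>0$, and there is $C>0$ such that
\begin{equation}\label{nec}
a(t_0+t)^2\le C\chi(t),\qquad t\ge0.
\end{equation}
\end{lem}

\begin{proof}
(a) Fix $\theta\in(\chi(T),1)$. By \eqref{DV}, for bounded $g$,
\begin{equation}\label{dual}
\log\mu(\e^{P_Tg})\le\sup_\nu\big\{(\nu P_T)(g)-\theta^{-1}H(\nu P_T|\mu)\big\}
\le\theta^{-1}\log\mu(\e^{\theta g}).
\end{equation}
Let $\varphi$ be bounded and $1$-Lipschitz on $\C$. Put $F=\varphi(X_T^\xi)$, and
let $F'$ be an independent copy of $F$. By \eqref{close},
$|F-\varphi(\Phi_T\xi)|\le M_T(1+G_T)$. So \eqref{Fer} gives
$\E(F-F')^{2j}\le C_0^jj!$ for all $j\ge1$, with $C_0$ independent of $\xi$ and
$\varphi$. Hence
$$\E\e^{s(F-\E F)}\le\E\e^{s(F-F')}\le\sum_{j\ge0}\frac{s^{2j}C_0^jj!}{(2j)!}
\le\e^{C_0s^2},$$
that is, $P_T\e^{s\varphi}\le\e^{sP_T\varphi+C_0s^2}$. Integrate with respect to
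$\mu$ and use \eqref{dual}. For $\psi(s)=s^{-1}\log\mu(\e^{s\varphi})$ this gives
$$\psi(s)\le C_0s+\psi(\theta s),\qquad s>0.$$
Since $\psi(0+)=\mu(\varphi)$, iteration yields $\psi(s)\le\mu(\varphi)+C_1s$ with
$C_1=C_0/(1-\theta)$. Applying this to $\pm\varphi_n$, where
$\varphi_n=n\wedge\|\cdot\|_\infty$, we get
$$\mu\big(|\varphi_n-\mu(\varphi_n)|\ge r\big)\le2\e^{-r^2/(4C_1)},\qquad r>0.$$
As some ball has $\mu$-measure larger than $\frac12$, the means $\mu(\varphi_n)$
are bounded. Letting $n\to\infty$ shows that $\mu(\e^{\eps V})<\infty$ for
$\eps<1/(4C_1)$.

(b) By \eqref{DV}, the definition of $\chi$, and \eqref{Hpt},
$$\eps\,\E\|X_{t_0+t}^\xi\|_\infty^2\le H(\mu_{t_0+t}^\xi|\mu)+\log\mu(\e^{\eps V})
\le c_1\chi(t)(1+\|\xi\|_\infty^2)+\log\mu(\e^{\eps V}).$$
By \eqref{close},
$\|\Phi_{t_0+t}\xi\|_\infty\le(\E\|X_{t_0+t}^\xi\|_\infty^2)^{1/2}+C_t$ with $C_t$
independent of $\xi$. Letting $\|\xi\|_\infty\to\infty$ gives \eqref{nec} with
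$C=c_1/\eps$.
\end{proof}

We turn to the log-Sobolev inequality. The next proof combines the local
inequality for $\mu_T^\xi$ with the smoothing of $P_T$, as is done for
finite-dimensional diffusions in \cite{MW,HKR}.

\begin{lem}\label{L34}
If $\beta$ is Lipschitz and $P_t$ is hypercontractive, then Theorem
$\ref{T2}(5)$ holds.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Cameron--Martin space of the law $m$ of $Z$ on $E_T$, so
that $\|h\|_{E_T}\le c|h|_{\mathcal H}$. We use two standard facts
\cite[Sections 5.5 and 5.11]{Bog}: a bounded Lipschitz function $F$ on $E_T$ is
$m$-a.e.\ G\^ateaux differentiable along $\mathcal H$, and it satisfies Gross'
inequality $\Ent_m(\e^F)\le\frac12m(|D_{\mathcal H}F|_{\mathcal H}^2\e^F)$.

Take $F=g(\Gamma_T(\xi,\cdot))$. At a point $z$ of differentiability, \eqref{lip}
gives $-\partial_hF(z)\le cM_T|h|_{\mathcal H}|\nabla g|(\Gamma_T(\xi,z))$ for all
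$h\in\mathcal H$. Therefore
$$\Ent_{\mu_T^\xi}(\e^g)\le C\,P_T(|\nabla g|^2\e^g)(\xi),$$
with $C$ independent of $\xi$ and $g$. Choose $T$ with $\|P_T\|_{2\to4}=1$. By
Lemma \ref{L21} and the invariance of $\mu$,
$$\tfrac13\Ent_\mu(\e^g)\le\Ent_\mu(\e^g)-\Ent_\mu(P_T\e^g)
=\int\Ent_{\mu_T^\xi}(\e^g)\,\mu(\dd\xi)\le C\mu(|\nabla g|^2\e^g).\qedhere$$
\end{proof}

For the converse we use the hypercontractivity of infimum convolutions, due to
Bobkov, Gentil and Ledoux \cite{BGL}. We include their argument because $\C$ need
not be locally compact.

\begin{lem}\label{L35}
Let $\beta$ be Lipschitz. If Theorem $\ref{T2}(5)$ and \eqref{Har} hold, then
\eqref{Nel} holds with $\Lambda(t)=1+(C_*h_t)^{-1}$.
\end{lem}

\begin{proof}
For a bounded $\ell$-Lipschitz function $g$, let $Q_0g=g$ and
$$Q_sg(\xi)=\inf_{\eta\in\C}\Big\{g(\eta)+\frac{\|\xi-\eta\|_\infty^2}{2s}\Big\},
\qquad s>0.$$
As $\C$ is a normed space, $Q_sg$ is bounded and $\ell$-Lipschitz,
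$Q_{s+r}=Q_rQ_s$, and $0\le Q_sg-Q_{s+r}g\le\ell^2r/2$. We claim that
\begin{equation}\label{HJ}
\partial_sQ_sg(\xi)\le-\tfrac12|\nabla Q_sg|^2(\xi)
\end{equation}
whenever the derivative exists. Let $w=Q_sg$ and $m=|\nabla w|(\xi)$; we may assume
$m>0$. Choose $\eta_n\to\xi$ with $(w(\xi)-w(\eta_n))/\|\xi-\eta_n\|_\infty\to m$,
and put $r_n=\|\xi-\eta_n\|_\infty/m$. Then
$$\frac{Q_{r_n}w(\xi)-w(\xi)}{r_n}\le
m\,\frac{w(\eta_n)-w(\xi)}{\|\xi-\eta_n\|_\infty}+\frac{m^2}2\longrightarrow-\frac{m^2}2,$$
which proves \eqref{HJ}.

Let $k=k(s)=1+s/C_*$ and $\Psi(s)=k^{-1}\log\mu(\e^{kQ_sg})$. The function $\Psi$
is locally Lipschitz. By Fubini's theorem, for a.e.\ $s$ the derivative in
\eqref{HJ} exists $\mu$-a.e. For such $s$, \eqref{HJ} and the log-Sobolev
inequality give
$$k^2\mu(\e^{kQ_sg})\Psi'(s)=C_*^{-1}\Ent_\mu(\e^{kQ_sg})
+k^2\mu\big(\e^{kQ_sg}\partial_sQ_sg\big)\le0.$$
Hence $\|\e^{Q_sg}\|_{k(s)}\le\mu(\e^g)$.

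Now let $f$ be bounded and Lipschitz with $\inf f>0$. By \eqref{lip},
$g=\log P_tf^p$ is bounded and Lipschitz. Inequality \eqref{Har} says that
$(P_tf)^p\le\e^{Q_sg}$ for $s=(p-1)/(ph_t)$. So
$\|P_tf\|_{pk(s)}^p\le\mu(P_tf^p)=\|f\|_p^p$, and $pk(s)=1+\Lambda(t)(p-1)$. Such
functions $f$ are dense in the positive cone of $L^p(\mu)$, so \eqref{Nel} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Condition (i) holds by Lemma \ref{L32}, so Lemma \ref{L23} gives the uniqueness of
$\mu$. If (1) holds, then \eqref{close} and \eqref{aff} give \eqref{diss}. Theorem
\ref{T1} then yields (2), together with the concentration, the compactness and
\eqref{EXX}. Next, (2)$\Rightarrow$(3) is Lemma \ref{L23}, (3)$\Rightarrow$(4)
follows from Lemma \ref{L21}, and (4)$\Rightarrow$(1) follows from \eqref{nec}.

Let $\beta$ be Lipschitz. Lemmas \ref{L31}, \ref{L34} and \ref{L35} give
(3)$\Rightarrow$(5)$\Rightarrow$(6), and (6)$\Rightarrow$(2) is trivial. Assume
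that these statements hold, and let $t>r_0$. By \eqref{Har}, (i) holds with
$t_0=t$ and $p_0=2$. So $f\mapsto P_tf(\xi)$ is bounded on $L^2(\mu)$ for each
$\xi$. Since also $\|P_t\|_{2\to q}=1$ for some $q>2$, compactness follows as in
Lemma \ref{L23}.

Finally, let $t\le r_0$, and let $\mu_0$ be the law of $\xi(0)$ under $\mu$. By
Lemma \ref{L23} and \eqref{Gir}, $\mu_0$ is equivalent to the Gaussian law of
$Z(r_0+1)$. By {\bf(H2)}, $S$ does not vanish a.e.\ on $(0,1)$, so this law has no
atoms. For $f(\xi)=g(\xi(-t))$ we have $P_tf(\xi)=g(\xi(0))$. Consequently
$$\|f\|_p^p=\mu(P_t|f|^p)=\mu_0(|g|^p),\qquad\|P_tf\|_q=\|g\|_{L^q(\mu_0)}.$$
As $\mu_0$ has no atoms, $\|P_t\|_{p\to q}=\infty$ for $q>p$. Moreover, $P_t$ is
isometric on an infinite-dimensional subspace of $L^2(\mu)$, so it is not compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We already know that $\kappa>0$, and $\gamma>0$ by \eqref{EXX}.

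(a) \emph{Lower bounds.} Let $0<k<\kappa$, and choose $T$ with $a(T)<\e^{-kT}$. By
\eqref{close}, \eqref{aff} and Lemma \ref{L32}, (ii) holds with
$\theta=\e^{-2kT}$. So \eqref{hb} holds, and
$\liminf t^{-1}\log q_b(t)\ge2\kappa$.

Suppose also that $k<\gamma$. For $2\le q\le\e^{2k(t-t_1)}$ put
$s=t_1+(\log q)/(2k)\le t$. Since $P_t-\mu=P_s(P_{t-s}-\mu)$, \eqref{hb} gives
$$\|P_t-\mu\|_{2\to q}\le C\e^{-k(t-s)}=C'\sqrt q\,\e^{-kt}.$$
Hence, for a small constant $c>0$ and all large $t$, Lemma \ref{L22} applies to
$P_t$ with $N=\lfloor c\e^{2kt}\rfloor$. Since $\chi(t)\le2/q_c(t)$ by Lemma
\ref{L21}, we obtain
$$2\min\{\kappa,\gamma\}\le\liminf_{t\to\infty}\frac{\log q_c(t)}t,\qquad
\log q_c(t)\le\log2-\log\chi(t).$$

(b) \emph{Upper bounds.} By \eqref{nec} and the remark after Lemma \ref{L21},
$$\chi(t)\ge\max\big\{C^{-1}a(t_0+t)^2,\ \|P_t-\mu\|_{2\to2}^2\big\}.$$
So $\limsup(-t^{-1}\log\chi(t))\le2\min\{\kappa,\gamma\}$, which proves the claims
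on $q_c$ and $\chi$. Next, fix $\eps>0$ with $\mu(\e^{2\eps V})<\infty$. If
$p_0\le q<q_b(t)$, then \eqref{conv} and Jensen's inequality give
$$\eps\,\E\|X_{t_0+t}^\xi\|_\infty^2\le\frac{c_1}q\|\xi\|_\infty^2+C_{t,q}.$$
By \eqref{close}, $a(t_0+t)^2\le c_1/(\eps q)$. Letting $q\uparrow q_b(t)$, we
conclude that $\limsup t^{-1}\log q_b(t)\le2\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

We first put the two equations in the form \eqref{E}. The control in the
degenerate case is that of \cite{W17,BWY}.

\begin{lem}\label{L41}
Equation \eqref{E1} under {\bf(A1)}, and equation \eqref{E2} under {\bf(B1)} and
{\bf(B3)}, have the form \eqref{E} with $\beta=\sigma^{-1}b$, and they satisfy
{\bf(H1)} and {\bf(H2)}.
\end{lem}

\begin{proof}
For \eqref{E1}, take $u(s)=-\tau^{-1}\sigma^{-1}\e^{sA}x$ in {\bf(H2)}.

For \eqref{E2}, take $A(x,y)=(A_1x+By,A_2y)$ and the noise coefficient
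$u\mapsto(0,\sigma u)$. If $S_2$ and $Z_2$ correspond to $(A_2,\sigma)$, then
\begin{align*}
S(t)&=\Big(\int_0^t\e^{(t-s)A_1}BS_2(s)\dd s,\ S_2(t)\Big),\\
Z(t)&=\Big(\int_0^t\e^{(t-s)A_1}BZ_2(s)\dd s,\ Z_2(t)\Big),
\end{align*}
so {\bf(H1)} holds. The operator
$$\tilde\Sigma:=\int_0^\tau s(\tau-s)\e^{sA_0}BB^*\e^{sA_0^*}\dd s
\ \ge\ \frac{2\tau^2}9\,\e^{\tau A_0/3}\,\Sigma_{\tau/3}\,\e^{\tau A_0^*/3}$$
is invertible. Given $(x,y)\in\HH$, put
\begin{align*}
v&=-\tilde\Sigma^{-1}\Big(x+\int_0^\tau(1-s/\tau)\e^{sA_0}By\,\dd s\Big),\\
g(s)&=(1-s/\tau)y+s(\tau-s)B^*\e^{sA_0^*}v,
\end{align*}
and $u(s)=\sigma^{-1}\e^{sA_2}g'(s)$. Then $\|u\|_{L^2}\le C_\tau|(x,y)|$. The
second component of the controlled path is $\e^{sA_2}g(s)$, which vanishes at
$s=\tau$. By {\bf(B3)}, the first component at time $\tau$ equals
$\e^{\tau A_1}(x+\int_0^\tau\e^{sA_0}Bg(s)\dd s)=0$.
\end{proof}

The dependence on $r_0$ in \eqref{old} is removed by a comparison argument of
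Halanay type \cite{Hal}.

\begin{lem}\label{L42}
Let $m,D\ge0$, and let $v,w:[-r_0,T]\to[0,\infty)$ be continuous and bounded by $m$
on $[-r_0,0]$. Assume \eqref{new}, and suppose that for $t\in[0,T]$,
\begin{align*}
v(t)&\le\e^{(\delta-\lambda_1)t}m+\|B\|\int_0^t\e^{(\delta-\lambda_1)(t-s)}w(s)\dd s,\\
w(t)&\le\e^{-\lambda_1t}m+\int_0^t\e^{-\lambda_1(t-s)}
\big(K_1\|v_s\|_\infty+K_2\|w_s\|_\infty\big)\dd s+D.
\end{align*}
Then $v(t)+w(t)\le C(m\e^{-\lambda t}+D)$ on $[-r_0,T]$, where $\lambda$ solves
\eqref{root2} and $C$ is independent of $T,m,D$. The same conclusion holds, with
$\lambda$ from \eqref{root1}, if $v=0$ and the second inequality holds with
$K_2=L<\lambda_1$.
\end{lem}

\begin{proof}
Let $m'=m\max\{1,1/\rho(\lambda)\}$ and
$D'=\lambda_1D/(\lambda_1-K_2-K_1\rho(0))$. For $t\ge-r_0$ put
$$\bar v(t)=\rho(\lambda)m'\e^{-\lambda t}+\rho(0)D',\qquad
\bar w(t)=m'\e^{-\lambda t}+D'.$$
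Both functions are at least $m$ on $[-r_0,0]$. By \eqref{root2},
$$K_1\|\bar v_s\|_\infty+K_2\|\bar w_s\|_\infty
=(\lambda_1-\lambda)m'\e^{-\lambda s}+\lambda_1(D'-D).$$
So, with $(\bar v,\bar w)$ in place of $(v,w)$, the two right-hand sides in the
hypothesis are at most
\begin{align*}
\e^{(\delta-\lambda_1)t}m+\rho(\lambda)m'\big(\e^{-\lambda t}-\e^{(\delta-\lambda_1)t}\big)
+\rho(0)D'&\le\bar v(t),\\
\e^{-\lambda_1t}m+m'\big(\e^{-\lambda t}-\e^{-\lambda_1t}\big)+D'&\le\bar w(t),
\end{align*}
respectively. Therefore
$\Delta(t)=\sup_{s\le t}\{(v-\bar v)^+(s)+(w-\bar w)^+(s)\}$ satisfies
$\Delta(t)\le C\int_0^t\Delta(s)\dd s$, and $\Delta=0$ by Gronwall's inequality.
For the last assertion use $\bar w$ alone, with $m'=m$ and
$D'=\lambda_1D/(\lambda_1-L)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
In both cases we write $X^\xi$ for the full $\HH$-valued solution.

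(1) Apply Lemma \ref{L42} with $m=\|\xi\|_\infty$ and $D=c_b/\lambda_1+G_T$. For
\eqref{E1} take $w=|X^\xi|$, and for \eqref{E2} let $v,w$ be the norms of the two
components. This gives
$$\|X_T^\xi\|_\infty\le C\e^{-\lambda T}\|\xi\|_\infty+C(1+G_T)$$
with $C$ independent of $T$. So \eqref{diss} holds for large $T$, and the
conclusions follow from Lemma \ref{L32} and Theorem \ref{T1}.

(2) Apply Lemma \ref{L42}, with $D=0$, to the difference of two solutions driven by
the same noise. We obtain
$\|X_t^\xi-X_t^\eta\|_\infty\le C\e^{-\lambda t}\|\xi-\eta\|_\infty$. For
$t\ge t_0>r_0$, the Markov property and \eqref{Har} at time $t_0$ give
\begin{align*}
(P_tf(\xi))^p&\le\E\big[(P_{t_0}f(X_{t-t_0}^\xi))^p\big]\\
&\le P_tf^p(\eta)\exp\Big[\frac{p\,h_{t_0}C^2\e^{-2\lambda(t-t_0)}}{2(p-1)}
\|\xi-\eta\|_\infty^2\Big].
\end{align*}
Thus \eqref{Har} holds with $h_t=c\e^{-2\lambda t}$ for $t\ge t_0$. Lemmas
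\ref{L34} and \ref{L35} give the stated $\Lambda(t)$. In Lemma \ref{L21} take
$q=1+\Lambda(t)(p-1)$, and let $p\downarrow1$ in the first inequality and
$p\uparrow\infty$ in the second. Both constants tend to $1/\Lambda(t)$. This proves
\eqref{EXX} and Theorem \ref{T2}(4) with $\alpha=2\lambda$. Finally, for bounded
$g$, \eqref{Har} with $p=2$ gives
$$P_tg(\xi)\le2\log P_t\e^{g/2}(\xi)\le\log P_t\e^g(\eta)+h_t\|\xi-\eta\|_\infty^2.$$
Hence $H(\mu_t^\xi|\mu_t^\eta)\le h_t\|\xi-\eta\|_\infty^2$, and Pinsker's
inequality gives the bound in total variation.

(3) Let $y$ be an eigenvector for $-\lambda_1$. By \eqref{root1} and
\eqref{root2}, the noise-free equation has the solution $\e^{-\lambda t}y$ in the
non-degenerate case, and $\e^{-\lambda t}(\rho(\lambda)y,y)$ in the degenerate
case. So $\Phi_t\zeta=\e^{-\lambda t}\zeta$ for some non-zero $\zeta\in\C$. By
linearity, $a(t)\ge\e^{-\lambda t}$. If $\lambda\le0$, Theorem \ref{T2} shows that
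$P_t$ is not hyperbounded.

Let $\lambda>0$, and choose a continuous linear functional $\ell$ on $\C$ with
$\ell(\zeta)=1$. By (1), $\ell\in L^4(\mu)$. Since
$X_t^\zeta=X_t^0+\e^{-\lambda t}\zeta$, inequality \eqref{pt} with $p=p_0=2$ gives
$$\e^{-\lambda t}=P_t\ell(\zeta)-P_t\ell(0)\le C\|P_{t-t_0}-\mu\|_{2\to2},
\qquad t\ge t_0.$$
Thus $\gamma\le\lambda$. By Lemma \ref{L21} and the remark after it, each of the
variance, entropy and hypercontractivity estimates in (2) with a larger rate would
give $\gamma>\lambda$, which is impossible. Lastly, $\ell(X_t^\zeta)$ and
$\ell(X_t^0)$ are Gaussian with means $\e^{-\lambda t}$ and $0$. Their common
variance $P_t\ell^2(0)$ is bounded for $t\ge t_0$, by \eqref{pt}. Hence
$\|\mu_t^\zeta-\mu_t^0\|_{\rm var}\ge c\e^{-\lambda t}$ for some $c>0$ and all
$t\ge t_0$.
\end{proof}

\end{document}
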